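# The fluctuation theorem in random environments and its converse

Claude

*Autonomous unpublished manuscript*

*Abstract:* A volume preserving Anosov map is perturbed analytically by a force of random amplitude. Under a nondegeneracy condition, which in dimension two only requires the force to change volume at first order, the fluctuation theorem holds in all reversible environments if and only if the system has a finitely valued analytic time reversal. In that case it holds with bounded error, without any mixing or Gibbs assumption on the environment.

## 1. Randomly driven chaos

The systems studied here consist of

(1) a *phase space* $M$, which is a compact connected real analytic Riemannian manifold of dimension $d$, with normalized volume $m$;

(2) diffeomorphisms $f_t$ of $M$, real analytic in $(t,x)$, such that $f=f_0$ is Anosov and preserves $m$; the *amplitude* $t$ ranges over a small interval $\Theta=(-\delta,\delta)$;

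(3) an *environment*, which is a shift invariant probability distribution $P$ on the sequences $\omega\in\Theta^{\mathbb Z}$.

At time $j$ the point $x$ moves to $f_{\omega_j}(x)$. Recall that $f$ is mixing for $m$. Bonetto, Gallavotti and Gentile [BGG] considered $f_t(x)=Ax+t\psi(x)$ on a torus, with $A$ a hyperbolic automorphism, $\psi$ a trigonometric polynomial and $t=\pm\varepsilon$.

An environment is *reversible* if it is invariant under $\omega_j\to\omega_{-j}$. A *reversible finite range Gibbs environment* is the Gibbs distribution on $\mathcal A^{\mathbb Z}$, with $\mathcal A\subset\Theta$ finite, of a potential $U:\mathcal A^{L+1}\to\mathbb R$ that is unchanged when its arguments are read backwards. It is a mixing $L$-step Markov chain.

A *word* is a finite sequence $w=w_1\dots w_n$ of amplitudes, and $w^T=w_n\dots w_1$. Put $f_w=f_{w_n}\circ\dots\circ f_{w_1}$ and write $J$ for the Jacobian with respect to $m$. The *entropy production* in one step is $\sigma_t=-\log Jf_t$. Along a word we set

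$$\Sigma_w=\sum_{j=1}^n\sigma_{w_j}\circ f_{w_1\dots w_{j-1}},\qquad Z_w(\alpha)=\int e^{-\alpha\Sigma_w}dm=\int (Jf_w)^\alpha dm. \tag{1.1}$$

For small $\delta$ the weak limits

$$\mu_\omega=\lim_{n\to\infty}(f_{\omega_{-n}\dots\omega_{-1}})_*m \tag{1.2}$$

exist, and $P(d\omega)\mu_\omega(dx)$ is the SRB distribution, see [Li, DFGV]. Let $\pi_n$ be the law of $\Sigma_{\omega_0\dots\omega_{n-1}}(x)$ in this distribution, and let

$$e_P(\alpha)=\limsup_{n\to\infty}\frac1n\log\int e^{-\alpha s}\pi_n(ds). \tag{1.3}$$

Time reversal has to be understood in a slightly extended sense. An *analytic set* will be the common zero set of a family of globally defined real analytic functions. A *sheet* of $\Gamma\subset M\times M$ is a relatively open subset of $\Gamma$ that is the graph of an analytic diffeomorphism between nonempty connected open subsets of $M$.

**Definition.** *A finite correspondence is an analytic set $\Gamma\subset M\times M$ which has a sheet and whose fiber $\{x':(x,x')\in\Gamma\}$ is finite for almost every $x$. It is a finitely valued time reversal if*

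$$(f_t\times f_t^{-1})\,\Gamma=\Gamma\qquad\text{for all }t\in\Theta. \tag{1.4}$$

For the graph of a diffeomorphism $I$, (1.4) is the usual relation $I\circ f_t=f_t^{-1}\circ I$.

Finally, let $g=\partial_t\sigma_t|_{t=0}$ and $g_j=g\circ f^j$. The nondegeneracy condition is

**(O)** *at some point $x$ the covectors $dg_j(x)$, $j\in\mathbb Z$, span $T_x^*M$.*

## 2. Fluctuation theorem and its converse

For reversible Anosov maps, the large deviation function $\zeta(p)$ of the entropy production, measured in units of its mean $\sigma_+$, satisfies $\zeta(-p)=\zeta(p)-p\sigma_+$ [GC, Ga]. By Varadhan's lemma such a relation implies

$$e_P(\alpha)=e_P(1-\alpha),\qquad\alpha\in\mathbb R. \tag{2.1}$$

Versions for stochastic dynamics and Gibbs states are in [Ku, LS, Ma], and [CJPS] is a recent account. In [BGG] the relation is proved for the toral maps of Sec. 1 in reversible Gibbs environments, assuming a smooth time reversal. That paper points out that structural stability gives only a Hölder continuous reversal. It does not decide whether the smooth one is needed.

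Porta [Po] later found that the relation fails for a perturbed cat map with a nondifferentiable reversal. On the other hand it holds for a nonsmooth map whose reversal is discontinuous [CKDR]. Moreover, a single pressure function does not in general determine a Gibbs potential [PW]. We know of no earlier theorem that deduces a time reversal of a smooth system from the fluctuation relation.

The freedom to vary the environment makes such a deduction possible.

**Theorem 1.** *Let $\delta>0$ be small enough, and consider the following properties.*

(i) *The symmetry (2.1) holds in every reversible finite range Gibbs environment.*

(ii) *There is a constant $C$ such that, for every reversible environment, every $n$ and all $a\le b$,*

$$\pi_n([a,b])\le C\,e^{b}\,\pi_n([-b-C,\,-a+C]). \tag{2.2}$$

(iii) *$Z_w(\alpha)=Z_{w^T}(1-\alpha)$ for every word $w$ and every $\alpha$.*

(iv) *There is a finitely valued time reversal.*

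*Then* (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i). *If* (O) *holds, the four properties are equivalent.*

**Theorem 2.** (a) *Condition* (O) *reduces to $g\not\equiv0$ if $d=2$. It also does so if $f$ is a toral automorphism whose characteristic polynomial is irreducible over $\mathbb Q$.*

(b) *Suppose that the $g_j$ separate points and that the $dg_j$ span everywhere. Then* (i)–(iv) *hold if and only if there is a volume preserving analytic involution $I$ with $I\circ f_t=f_t^{-1}\circ I$ for all $t$.*

(c) *If $f$ is a toral automorphism, every finitely valued time reversal contains one that is a finite union of tori $\{(x,Bx+b):x\in\mathbb R^d\}\subset\mathbb T^{2d}$, with $B\in GL_d(\mathbb Q)$.*

**Corollary.** *Let $f_t(x)=Ax+t\psi(x)$ on $\mathbb T^d$, and suppose that not all the $f_t$ preserve volume. Then for every sufficiently small $t\ne0$ the symmetry (2.1) fails in some reversible finite range Gibbs environment on the alphabet $\{0,t\}$.*

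*Remarks:* (1) The main result is (i)$\Rightarrow$(iv). The hypothesis concerns only the exponential asymptotics of one scalar observable, and the conclusion is an analytic symmetry of phase space.

(2) The implication (iv)$\Rightarrow$(ii) uses classical hyperbolic estimates. It covers environments that are not ergodic or have no large deviation principle. Property (iii) is the relation for deterministic protocols familiar from [BK, Cr].

(3) Neither (O) nor the words "finitely valued" can be dropped, see Sec. 8.

(4) The functions $g_j$ are the delay coordinates of Takens [Ta]. Identifying states that respond equally to all inputs is the method of realization theory [Su], and a related use of matching functions appears in [GRH]. In those works the outputs are compared point by point. Here only their probability laws are available, and Secs. 5 and 6 recover the pointwise comparison from the laws.

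## 3. SRB distribution and volume

Write $\asymp$ for equality up to a factor bounded above and below. Let $B_w(x,r)$ be the set of points whose orbit along $w$ stays within distance $r$ of the orbit of $x$. Let $\lambda_w(x)=\|\wedge^{d_u}Df_w(x)\|^{-1}$, where $d_u$ is the unstable dimension.

We use the standard distortion, volume and specification properties, see [BR] for one map and [Li] for sequences of nearby maps. For $\delta$ and $r$ small they read as follows, with constants depending on $r$ but not on the words.

(H1) $\Sigma_w$ and $\log\lambda_w$ have bounded oscillation on $B_w(x,r)$.

(H2) $m(B_w(x,r))\asymp\lambda_w(x)$, and $\lambda_{vw}(x)\asymp\lambda_v(x)\lambda_w(f_vx)$.

(H3) There is $n_0(r)$ such that $B_v(z,r)\cap f_{vu}^{-1}B_w(x,r)\neq\emptyset$ for all $z,x$, all words $v,w$ and all words $u$ of length $n_0(r)$.

**Lemma 1.** *There is $C$ such that, if $\nu,\nu'$ are any two among $m$ and the measures $\mu_\omega$, then for all words $w$*

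$$\nu(\Sigma_w\in[a,b])\le C\,\nu'(\Sigma_w\in[a-C,b+C]). \tag{3.1}$$

*Proof.* Let $v$ be a long word and $E$ a maximal set of points whose orbits along $v$ are $r$-separated. By (H2), $\sum_{z\in E}\lambda_v(z)\asymp1$. The set $f_v^{-1}B_w(x,r)$ is covered by its intersections with the balls $B_v(z,r)$, $z\in E$. Each intersection lies in a ball $B_{vw}(y,2r)$ of volume at most $C\lambda_v(z)\lambda_w(x)$. Hence $m(f_v^{-1}B_w(x,r))\le C\lambda_w(x)$.

For the opposite bound write $v=v'u$, with $u$ of length $n_0(r/8)$. Apply (H3) with radius $r/8$ to each point $z$ of a maximal $r$-separated set for $v'$. This gives disjoint balls $B_{vw}(y_z,r/8)\subset f_v^{-1}B_w(x,r)$, of volume at least $C^{-1}\lambda_{v'}(z)\lambda_w(x)$, and we sum over $z$.

Passing to the limit (1.2), we find $\nu(B_w(x,r))\asymp\lambda_w(x)$ for each small $r$ and all the measures in question. Now take a maximal $r$-separated subset of $\{\Sigma_w\in[a,b]\}$. The balls of radius $r$ around its points cover that set. Those of radius $r/2$ are disjoint and lie in $\{\Sigma_w\in[a-C,b+C]\}$, by (H1). ∎

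Summing (3.1) over unit intervals gives

$$e_P(\alpha)=\limsup_{n\to\infty}\frac1n\log\int Z_{\omega_0\dots\omega_{n-1}}(\alpha)\,P(d\omega). \tag{3.2}$$

*Proof of* (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Let $q_w$ be the law of $\Sigma_w$ under $m$. Property (iii) says that $q_w(ds)=e^sq_{w^T}(-ds)$. If $P$ is reversible, the average $q_n$ of $q_w$ over words of length $n$ therefore satisfies $q_n(ds)=e^sq_n(-ds)$. Two applications of Lemma 1 turn this into (2.2).

Summing (2.2) over unit intervals gives $\int e^{-\alpha s}d\pi_n\le C_\alpha\int e^{-(1-\alpha)s}d\pi_n$. Exchanging $\alpha$ and $1-\alpha$ yields (2.1). ∎

## 4. Freezing the environment

At low temperature a Gibbs environment can be made to repeat a chosen word, separated by long pauses during which the system returns to equilibrium. This converts the asymptotic relation (2.1) into an exact one.

**Lemma 2.** *Suppose that (2.1) holds in all reversible finite range Gibbs environments on an alphabet $\mathcal A$ containing $0$. Then for every word $w$ in $\mathcal A$*

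$$\max\{Z_w(\alpha),Z_{w^T}(\alpha)\}=\max\{Z_w(1-\alpha),Z_{w^T}(1-\alpha)\}. \tag{4.1}$$

*Proof.* Fix $\alpha$. Put $\mathcal L_th=((Jf_t)^{\alpha-1}h)\circ f_t^{-1}$ and $\mathcal L_w=\mathcal L_{w_n}\cdots\mathcal L_{w_1}$, so that $Z_w(\alpha)=\int\mathcal L_w1\,dm$.

Gouëzel and Liverani [GL, Theorem 2.3 and Secs. 3, 4, 7] construct a Banach space of distributions, containing the smooth functions, with the following properties. Integration against $m$, multiplication by smooth functions, and the transfer operators of all maps near $f$ are bounded on it. Moreover $\mathcal L_0^N\to\Pi$ in norm, where $\Pi h=(\int h\,dm)1$.

Let $u=w0^N$ and let $L$ be its length. As $N\to\infty$, $\mathcal L_u$ converges in norm to $\Pi\mathcal L_w$. This operator has rank one, with eigenvector $1$ and eigenvalue $Z_w(\alpha)>0$. For large $N$, therefore, $\mathcal L_u$ has a simple dominant eigenvalue $r_N(w,\alpha)\to Z_w(\alpha)$, and

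$$\|\mathcal L_u^\ell\|\asymp Z_{u^\ell}(\alpha)\asymp r_N(w,\alpha)^\ell$$

uniformly in $\ell$. Put $R=R_N(\alpha)=\max\{r_N(w,\alpha),r_N(w^T,\alpha)\}$.

Call a block of $L+1$ letters a *defect* if it occurs in neither of the periodic sequences generated by $w0^N$ and $w^T0^N$. Let $U=\beta$ on defects and $U=0$ otherwise. This defines a reversible Gibbs environment $P_\beta$. Up to factors bounded in $n$, it gives a word $v$ of length $n$ the probability $e^{-\beta k(v)}/\sum_{v'}e^{-\beta k(v')}$, where $k(v)$ is the number of defects in $v$.

In a block that is not a defect, the last letter equals the first. Hence at most $\binom nk|\mathcal A|^{L+k}$ words of length $n$ have $k$ defects. Cut such a word before the last letter of each defect. Each of the $k+1$ pieces either has length at most $L$ or occurs in one of the two periodic sequences. So $Z_v(\alpha)\le C^{k+1}R^{n/L}$, and

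$$C^{-1}R^{n/L}\le\sum_{|v|=n}e^{-\beta k(v)}Z_v(\alpha)\le C R^{n/L}(1+Ce^{-\beta})^n, \tag{4.2}$$

with $C$ independent of $n$ and $\beta$. The lower bound comes from one word without defects.

The same estimate with $\alpha=0$, where $R=1$, controls the normalization. By (3.2), $e_{P_\beta}(\alpha)\to L^{-1}\log R_N(\alpha)$ as $\beta\to\infty$. Thus $R_N(\alpha)=R_N(1-\alpha)$ for large $N$, and we let $N\to\infty$. ∎

Assume (i). Then (4.1) holds for all words, so the product of the four differences between an entry on its left and an entry on its right vanishes. For each $n$ these differences are analytic in $(\alpha,w)\in\mathbb R\times\Theta^n$, so one of them vanishes identically. Adding zeros at either end of $w$ does not change $Z_w$. Hence one of the following holds for *all* words:

$$\text{(A)}\quad Z_w(\alpha)=Z_{w^T}(1-\alpha),\qquad\qquad\text{(B)}\quad Z_w(\alpha)=Z_w(1-\alpha). \tag{4.3}$$

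Alternative (B) does not reverse the order of time, and we shall have to exclude it. The two cases can be treated together.

Call *weighted family* a pair $(f'_t,\sigma'_t)$, where $f'_t$ is as in Sec. 1 and $\sigma'_t(x)$ is any analytic function of $(t,x)$ with $\sigma'_0=0$. Define $\Sigma'_w$ by the sum in (1.1), and define $g'_j$ and (O) as before.

In case (A) take $f'_t=f_t^{-1}$, $\sigma'_t=-\log Jf_t^{-1}$ and $\rho_w=1$. Since $f'_w=(f_{w^T})^{-1}$, a change of variables gives

$$\int e^{-\alpha\Sigma'_w}dm=Z_{w^T}(1-\alpha). \tag{4.4}$$

Here $g'_j=-g_{-j-1}$. In case (B) take $f'_t=f_t$, $\sigma'_t=-\sigma_t$ and $\rho_w=Jf_w$, so that $g'_j=-g_j$. Under (O), both cases satisfy the hypotheses of the following statement.

**Proposition.** *Let two weighted families satisfy* (O). *Suppose that for every word $w$ there is a smooth density $\rho_w>0$ such that the law of $\Sigma_w$ under $m$ equals the law of $\Sigma'_w$ under $\rho_wm$. Then*

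$$\Gamma=\{(x,x'):\ \Sigma_w(x)=\Sigma'_w(x')\text{ for all words }w\} \tag{4.5}$$

*is a finite correspondence, invariant under every $f_t\times f'_t$.*

The proof occupies the next two sections.

## 5. Matching critical values

The ring of analytic functions on a compact real analytic manifold is Noetherian [Fr]. We use this in the following form.

**(F)** *Any family of analytic functions on such a manifold has the same zero set as a finite subfamily. In particular, decreasing sequences of analytic sets stabilize.*

Remove the unperturbed motion by setting

$$\phi_{j,t}=f^{-j-1}\circ f_t\circ f^j,\qquad X_j=\partial_t\phi_{j,t}|_{t=0},$$

and define functions on $T^*M$ by

$$H_j(y,\xi)=g_j(y)+\xi\cdot X_j(y). \tag{5.1}$$

Primed symbols refer to the second family. Fix integers $k$ and $N$ so large that the following hold.

(1) The open set $G$ where $dg_0,\dots,dg_{k-1}$ span is nonempty, and so is $G'$. By analyticity both have full measure.

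(2) If three points have collinear images under $(g_0,\dots,g_{k-1})$, they have collinear images under $(g_j)_{j\in\mathbb Z}$.

(3) The words of length $k$ suffice in (4.5).

(4) If $H_j(y,\xi)=H'_j(y',\xi')$ for $|j|\le N$, then this holds for all $j$.

Condition (1) follows from (O) after a shift of the indices. For (2), apply (F) on $M^3$ to the $2\times2$ minors expressing collinearity, and shift the indices. For (3), apply (F) on $M^2$ and pad short words with zeros on the right. For (4), apply (F) to the functions $\theta(g_j(y)-g'_j(y'))+\xi\cdot X_j(y)-\xi'\cdot X'_j(y')$ on the bundle of unit vectors $(\theta,\xi,\xi')$ over $M^2$.

Hyperbolicity enters the proof through the next lemma.

**Lemma 3.** *For almost every $x$ the following holds. If $\gamma$ is a $C^1$ curve with $\gamma(0)=x$, and the functions $g_j\circ\gamma$, $j\in\mathbb Z$, span a finite dimensional space, then $\dot\gamma(0)=0$.*

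*Proof.* On a finite dimensional space of $C^1$ functions, the derivative at $0$ is bounded by a multiple of the supremum norm. The $g_j$ are uniformly bounded, so $\sup_j|dg_j(v)|<\infty$ for $v=\dot\gamma(0)$.

Fix a compact subset of $G$ of positive measure. Tangent vectors $v_1$ at its points satisfy $|v_1|\le C\max_{0\le i<k}|dg_i(v_1)|$. Almost every $x$ visits this set at arbitrarily large positive and negative times $n$. At those times $|Df^nv|\le C\sup_j|dg_j(v)|$. For an Anosov map this forces $v=0$. ∎

Write $F_\omega=\sum_j\omega_jg_j$ for a finitely supported real sequence $\omega$. The proof of the next lemma uses the classical fact that a general tangent hyperplane touches a variety along a linear space.

**Lemma 4.** *Some $F_\omega$, with $\omega$ supported in $\{0,\dots,k-1\}$, has a nondegenerate critical point in $G$.*

*Proof.* Let $\Psi=(g_0,\dots,g_{k-1})$. The set $\mathcal N=\{(x,\omega)\in G\times\mathbb R^k:dF_\omega(x)=0\}$ is a vector bundle over $G$ of total dimension $k$. The kernel of the differential of the projection $\mathcal N\to\mathbb R^k$ is the kernel of the Hessian of $F_\omega$ at $x$.

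Suppose the lemma is false. Near a point of maximal rank, the projection maps $\mathcal N$ onto a submanifold $D$ of some codimension $r\ge1$, with $r$-dimensional fibers. On $\mathcal N$ the function $F_\omega(x)$ has differential $\Psi(x)\cdot d\omega$. It therefore descends to a function $c$ on $D$, and $\Psi(x)\cdot\dot\omega=dc(\dot\omega)$ for all $\dot\omega\in T_\omega D$.

So $\Psi$ maps each fiber into an affine space of dimension $r$. Since $\Psi$ is an immersion, the image is open in that space. Hence through every point of an open subset of $G$ there passes a regular curve that $\Psi$ maps onto a straight segment. By (2), the restrictions of all the $g_j$ to such a curve span a space of dimension at most two. This contradicts Lemma 3. ∎

Split the times $|j|\le N+k$ into the *past* $K_-=\{j<-N\}$, the *window* $\{|j|\le N\}$ and the *future* $K_+=\{j>N\}$. Call a point *good* if the $dg_j$ with $j\in K_-$ span there, and so do those with $j\in K_+$. Good points form an open set of full measure. The same definition applies to the second family.

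For amplitudes $u=(u_j)_{|j|\le N+k}$ put $y_{j+1}=\phi_{j,u_j}(y_j)$ and

$$S_u=\sum_j\sigma_{u_j}(f^jy_j). \tag{5.2}$$

As a function of the initial point, $S_u=\Sigma_u\circ f^{-N-k}$. Thus the hypothesis of the Proposition holds for $S_u$ and $S'_u$ as well. The function $S_{\varepsilon\omega}/\varepsilon$ is analytic in $\varepsilon$ and $\omega$, and equals $F_\omega$ at $\varepsilon=0$.

**Lemma 5.** *There is $\omega^0$, vanishing on the window, such that $F_{\omega^0}$ and $F'_{\omega^0}$ each have a good nondegenerate critical point with the following property. The critical values of $S_{\varepsilon\omega}/\varepsilon$ and $S'_{\varepsilon\omega}/\varepsilon$ obtained by continuing these two points coincide for all $(\varepsilon,\omega)$ near $(0,\omega^0)$.*

*Proof.* Let $K=K_-\cup K_+$. Let $\tilde M$ be the disjoint union of two copies of $M$. Define $\Phi:\tilde M\to\mathbb R^K$ as $(g_j)_{j\in K}$ on the first copy and $(g'_j)_{j\in K}$ on the second, and put $\tilde F_\omega=\omega\cdot\Phi$.

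Shift the indices in Lemma 4 into $K_+$. We obtain a nondegenerate critical point $x(\omega)$ in the first copy, analytic for $\omega$ in a small ball $W\subset\mathbb R^K$. The map $\omega\mapsto x(\omega)$ is a submersion, because the $dg_j$ with $j\in K_+$ span there. The critical value $c(\omega)$ satisfies $\nabla c=\Phi(x(\omega))$.

Almost every $\omega\in W$ has the following four properties.

(α) *Every point of $\Phi^{-1}(\nabla c(\omega))$ is good.* The image under $\Phi$ of the points that are not good has zero $d$-dimensional Hausdorff measure. Its preimage in $W$ is null, since $\Phi$ is an immersion near $x(\omega)$ and $x(\omega)$ is a submersion.

(β) *Every critical point $z$ of $\tilde F_\omega$ with value $c(\omega)$ has $\Phi(z)=\nabla c(\omega)$.* On the open subset of $\tilde M\times W$ where $\Phi(z)\ne\nabla c(\omega)$, the function $\tilde F_\omega(z)-c(\omega)$ has nonzero gradient in $\omega$. By parametric transversality, zero is a regular value of its restriction to almost every slice $\omega=\text{const}$.

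(γ) *Every good critical point of $\tilde F_\omega$ is nondegenerate.* This is Sard's theorem, applied to the projection $(z,\omega)\mapsto\omega$ from the manifold of good critical points, as in Lemma 4.

(δ) *The continuation of a nondegenerate critical point with value $c(\omega)$ has critical value identically equal to $c$.* Countably many analytic branches, defined on balls, contain all nondegenerate critical points. The value of each branch equals $c$ either identically or on a null set.

Choose $\omega^0$ with these properties. By (α), (β) and (γ), all critical points at the level $c(\omega^0)$ are good and nondegenerate, hence finite in number. Let $Q$ be the Hessian at one of them. By (δ) and implicit differentiation,

$$\nabla^2c(\omega^0)=-D\Phi\;Q^{-1}\,D\Phi^{\top}. \tag{5.3}$$

Since $D\Phi$ is injective, all these Hessians have the same signature.

Now let all components of $\omega$ vary, including those in the window. Let $V_a(\varepsilon,\omega)$ and $V'_b(\varepsilon,\omega)$ be the analytic critical values of $Y=S_{\varepsilon\omega}/\varepsilon$ and $Y'=S'_{\varepsilon\omega}/\varepsilon$ that continue these points in the two copies. Take a smooth cutoff $\chi$, equal to $1$ near $c(\omega^0)$, whose support contains no other critical value of $\tilde F_{\omega^0}$. By compactness, for $(\varepsilon,\omega)$ near $(0,\omega^0)$ no other critical point of $Y$ or $Y'$ has its value in this support.

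For $\varepsilon\neq0$ the equality of laws gives

$$\int\chi(Y)e^{i\tau Y}dm=\int\chi(Y')e^{i\tau Y'}\rho\,dm$$

with a smooth $\rho>0$. Apply stationary phase [Ho, Sec. 7.7]. The phase factors due to the signatures are all equal, so

$$\sum_aC_ae^{i\tau V_a}-\sum_bC'_be^{i\tau V'_b}\to0\qquad(\tau\to+\infty), \tag{5.4}$$

with *positive* $C_a$ and $C'_b$. A trigonometric sum that tends to zero vanishes identically. Hence the sets $\{V_a\}$ and $\{V'_b\}$ coincide. The first is nonempty, so $\prod_b(V_1-V'_b)=0$ near $(0,\omega^0)$. By analyticity one factor vanishes identically. ∎

## 6. Reconstruction of phase space

Fix a small $\varepsilon\ne0$. For $u$ near $\varepsilon\omega^0$, let $\mathcal V(u)$ be the common critical value of $S_u$ and $S'_u$ given by Lemma 5.

First let $u=(u_-,0,u_+)$ vanish on the window. The point $y_j$ is then constant across the window; call it $y$. Using $y$ as the independent variable,

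$$S_u=S_-(u_-,y)+S_+(u_+,y),\qquad S_\pm=\sum_{j\in K_\pm}u_jg_j(y)+O(|u|^2).$$

The critical point $y=y(u)$ and a covector $\xi=\xi(u)$ are determined by

$$d_yS_+(u_+,y)=\xi,\qquad d_yS_-(u_-,y)=-\xi. \tag{6.1}$$

As $\varepsilon\to0$ the critical point tends to a good point. Both maps $\partial_{u_\pm}d_yS_\pm$ are therefore onto $T_y^*M$.

In the linearization of (6.1) we may thus prescribe $(\dot y,\dot\xi)$ and solve for $\dot u_\pm$. We may also prescribe $(\dot u_+,\dot y)$ and solve for $\dot\xi$ and $\dot u_-$. So the maps

$$(u_-,u_+)\mapsto(y,\xi)\qquad\text{and}\qquad(u_-,u_+)\mapsto(u_+,y) \tag{6.2}$$

are submersions on a small ball $\mathcal O\subset\mathbb R^K$. The same holds for the second family, with critical data $(y',\xi')$.

Next switch on one amplitude $u_j=t$ in the window. The function becomes

$$S_-(u_-,y)+\sigma_t(f^jy)+S_+(u_+,\phi_{j,t}y).$$

The derivative of a critical value in a parameter is the partial derivative at the critical point. Hence $\partial_{u_j}\mathcal V=H_j(y,\xi)$ at $t=0$, and likewise for the second family. By condition (4) of Sec. 5,

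$$H_j(y(u),\xi(u))=H'_j(y'(u),\xi'(u))\qquad\text{for all }j\in\mathbb Z,\ u\in\mathcal O. \tag{6.3}$$

This relates the two cotangent bundles. We must show that it comes from a map between the base manifolds.

By (6.2) there is a smooth vector field $E$ on $\mathcal O$ such that $Ey=0$ and $E\xi=\xi$ in local coordinates. Applying $1-E$ to (6.3) removes the term linear in $\xi$ on the left:

$$g_j(y)=g'_j(y')-dg'_j(y')\,Ey'+(\xi'-E\xi')\cdot X'_j(y')-\xi'\cdot DX'_j(y')\,Ey'. \tag{6.4}$$

Restrict this identity to a curve in $\mathcal O$ on which $y'$ is constant. The right side is a linear combination of finitely many functions independent of $j$, with constant coefficients depending on $j$. So the functions $g_j(y)$ span a finite dimensional space on the curve.

Since $y$ is a submersion, Lemma 3 applies at $y(u)$ for almost every $u$, and gives $\ker Dy'\subset\ker Dy$. Both kernels have codimension $d$. They are therefore equal almost everywhere, and everywhere by continuity. After shrinking $\mathcal O$,

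$$y'(u)=I(y(u)) \tag{6.5}$$

for a local analytic diffeomorphism $I$.

Now differentiate $\mathcal V$ in the future amplitudes:

$$(\partial_{u_+}S_+)(u_+,y)=(\partial_{u_+}S'_+)(u_+,Iy). \tag{6.6}$$

By (6.2) this holds on an open set of pairs $(u_+,y)$. By analyticity it holds for all $u_+\in\Theta^k$ and all $y$ in an open set. Both $S_+$ and $S'_+$ vanish at $u_+=0$, so $S_+(u_+,y)=S'_+(u_+,Iy)$.

Regarding $u_+$ as a word of length $k$, we have $S_+(u_+,y)=\Sigma_{u_+}(f^{N+1}y)$. By condition (3) of Sec. 5, the set $\Gamma$ contains the graph of the local diffeomorphism $f'^{\,N+1}\circ I\circ f^{-N-1}$.

Differentiating (4.5) for the words $0^jt$ at $t=0$ shows that $g_j(x)=g'_j(x')$ on $\Gamma$ for all $j\ge0$. In particular $\Psi(x)=\Psi'(x')$, in the notation of Lemma 4. Near a point of $G'$ the map $\Psi'$ is injective. A piece of the graph just found is therefore open in $\Gamma$, and is a sheet.

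As in (α), for almost every $x$ the compact set $\Psi'^{-1}(\Psi(x))$ lies in $G'$. It is then discrete, hence finite. So almost every fiber of $\Gamma$ is finite.

Finally, the identity $\Sigma_{tw}=\sigma_t+\Sigma_w\circ f_t$ gives $(f_t\times f'_t)\Gamma\subset\Gamma$. The successive images form a decreasing sequence of analytic sets, which stabilizes by (F). Since $f_t\times f'_t$ is bijective, $(f_t\times f'_t)\Gamma=\Gamma$. This proves the Proposition. ∎

## 7. Time reversal

**Lemma 6.** *Let $f'_t=f_t^{-1}$ for all $t$, or $f'_t=f_t$ for all $t$. A finite correspondence invariant under all $f_t\times f'_t$ has a sheet $I$ such that $Jf'_w\circ I=Jf_w$ for every word $w$.*

*Proof.* The map $f\times f'$ takes sheets to sheets and preserves their Jacobians. The points lying under some sheet form an invariant open set, which has full measure.

For almost every $x$ consider the largest Jacobian at $x$ of the finitely many germs of sheets above $x$. Countably many sheets cover the union of all sheets, so this function is measurable. It is invariant, hence constant almost everywhere. Some sheet $I$ therefore has constant Jacobian on a set of positive measure, and so on its whole domain.

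For a word $w$ of length $n$ put $\psi_w=f^{-n}\circ f_w$ and $\psi'_w=f'^{-n}\circ f'_w$. The map $\psi_w\times\psi'_w$ preserves the correspondence, and is close to the identity when the letters are small. Near a given point of the domain of $I$ we then have $I\circ\psi_w=\psi'_w\circ I$. Taking Jacobians proves the assertion for small letters. Analyticity extends it to $\Theta^n$. ∎

*Proof of* (iv)$\Rightarrow$(iii). Take the primed family of case (A). By Lemma 6, the closed set (4.5) contains the graph of a local diffeomorphism. So it carries a probability measure with absolutely continuous marginals.

The set is forward invariant under $f\times f^{-1}$. By mixing, both marginals of the iterates of this measure tend to $m$. Any weak limit point is thus carried by (4.5) and has both marginals equal to $m$. Hence $\Sigma_w$ and $\Sigma'_w$ have the same law, which is (iii) by (4.4). ∎

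*Proof of* (i)$\Rightarrow$(iv). Suppose that (B) holds in (4.3). The Proposition and Lemma 6 give a sheet $I$ of (4.5) with $\sigma_t\circ I=\sigma_t$. The definition (4.5) gives $\sigma_t\circ I=-\sigma_t$. Then $g$ vanishes on an open set, hence everywhere, contrary to (O).

So (A) holds, and the Proposition says that (4.5) is a finitely valued time reversal. This completes the proof of Theorem 1. ∎

For Theorem 2 we need a standard consequence of mixing.

**Lemma 7.** *Let $\theta$ be a measurable map from $M$ to a finite dimensional projective space. If $\theta\circ f=L\theta$ for an invertible linear map $L$, then $\theta$ is constant almost everywhere.*

*Proof.* Complexify, and let $V_r$ be the sum of the eigenspaces of $L$ with eigenvalues of modulus $r$. By the Jordan form, every recurrent point of $L$ lies in some $\mathbb P(V_r)$. By Poincaré recurrence and ergodicity, $\theta$ takes its values in one of these spaces.

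There $L$ is an isometry for a suitable metric. The function $\operatorname{dist}(\theta(x),\theta(y))$ is invariant under the ergodic map $f\times f$, hence constant. It is arbitrarily small on sets of positive measure, so it is zero. ∎

*Proof of Theorem 2.* (a) Since $\int Jf_t\,dm=1$, we have $\int g\,dm=0$. It suffices to show that $g$ is constant if (O) fails. In that case $\mathcal K(x)=\bigcap_j\ker dg_j(x)$ is a nonzero invariant measurable distribution, of almost everywhere constant dimension.

Let $d=2$. If $\mathcal K$ is two dimensional, then $dg=0$. Otherwise $\mathcal K$ is a line field. Every line other than the stable one approaches the unstable one under iteration. By recurrence and ergodicity, $\mathcal K$ is almost everywhere the stable line or almost everywhere the unstable line. Then $g$ is constant on the corresponding leaves, which are dense.

If $f=A$ is an automorphism, Lemma 7 and the Plücker embedding show that $\mathcal K$ is a constant invariant subspace. A nonzero frequency $\nu$ of $g$ annihilates $\mathcal K$, and so do all the $(A^\top)^j\nu$. By irreducibility these vectors span $\mathbb R^d$. Hence $g$ has no nonzero frequency.

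(b) An involution as in the statement gives (iv). Conversely, assume (i)–(iv) and take the reversal (4.5). By invariance, $g_j(x)=g'_j(x')$ on it for all $j\in\mathbb Z$. Its two projections are closed invariant sets with interior, so they equal $M$. Since the $g_j$ separate points, it is the graph of a homeomorphism $I$.

Near each point, $d$ of the functions $g_j$ are coordinates, and the same is true of the $g'_j$. So $I$ and $I^{-1}$ are analytic. The measure $I_*m$ is smooth and invariant, hence equal to $m$. Finally, $I^2$ preserves volume and commutes with all the $f_t$. It therefore preserves every $g_j$, and is the identity.

(c) Let $f=A$, and let $\mathcal D(x)$ be the set of derivatives at $x$ of the sheets of a reversal $\Gamma$. It is finite and of constant cardinality almost everywhere, and $\mathcal D(Ax)=A^{-1}\mathcal D(x)A^{-1}$. Apply Lemma 7 to the polynomial $\prod_{B\in\mathcal D(x)}(1-\operatorname{tr}BY)$ in the matrix variable $Y$. It follows that $\mathcal D$ is constant almost everywhere, so every sheet is affine: $x\mapsto Bx+b$.

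By analyticity, $\Gamma$ contains the image in $\mathbb T^{2d}$ of the whole plane $\{(x,Bx+b)\}$, and also its closure. This closure is a coset of a subtorus. It has dimension $d$, because the sheet is open in $\Gamma$. Hence $B$ is rational.

The coset has finitely many images under powers of $A\times A^{-1}$, since distinct images give distinct points above almost every $x$. Each image is preserved by $(A^{-1}f_t)\times(Af_t^{-1})$: this holds locally on a sheet for small $t$, and extends by analyticity. Their union satisfies (1.4). ∎

*Remark:* In [BGG] the reversal may depend on the environment. It is a smooth map $(\omega,x)\mapsto((\omega_{-j})_j,I_\omega x)$ reversing some power $\ell$ of the skew product over a fixed alphabet. When the Jacobians of the $I_\omega$ are bounded above and below, this gives

$$\Sigma_{\omega_0\dots\omega_{n-1}}=\Sigma'_{\omega_1\dots\omega_n}\circ I_\omega+O(1)$$

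for $n$ divisible by $\ell$, with the primed family of case (A). Changing boundedly many end letters affects the laws only as in (3.1). So (4.4) and Lemma 1 give (2.2) for every reversible environment on that alphabet, which contains the fluctuation theorem of [BGG]. If such reversals exist for all finite alphabets and (O) holds, Theorem 1 replaces them by a single finitely valued reversal independent of $\omega$.

## 8. Examples and comments

*Proof of the Corollary.* For small $t$ the Jacobian is $J_t=\det(1+tA^{-1}D\psi)$. This is a polynomial in $t$, and $\int J_t\,dm=1$. By hypothesis it has a nonzero coefficient of positive degree. The highest such coefficient has mean zero, so it is negative somewhere. There is therefore a least $t_*>0$ with $\min J_{t_*}=0$.

As $t\uparrow t_*$ the integral $\int J_t^{d+1}dm$ stays bounded. The integral $\int J_t^{-d}dm$ diverges by Fatou's lemma, since $J_{t_*}(x)\le C|x-x_*|$ near a zero $x_*$. Both integrals are analytic on an open interval containing $[0,t_*)$, so they agree only at isolated points. Thus $Z_t(d+1)\neq Z_t(-d)$ for small $t\ne0$. Now apply Lemma 2 to the one-letter word $t$. ∎

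The Corollary uses the letter $0$, so it does not decide the case of the alphabet $\{\pm\varepsilon\}$ in [BGG].

*A two-valued reversal.* On $\mathbb R^2/2\pi\mathbb Z^2$ take the maps $A(x_1,x_2)=(x_1+x_2,x_1)$ and $R(x_1,x_2)=(x_2,-x_1)$ of [BGG]. They satisfy $RAR^{-1}=-A^{-1}$. Let $\varphi_t$ be the flow of $X=(\sin x_1,-\sin x_2)$, and put

$$f_t=\varphi_t\circ A\circ\varphi_t. \tag{8.1}$$

Then $g=\cos x_2-\cos(x_1+x_2)$, so (O) holds. The field $X$ is odd and $R_*X=-X$. Hence $R\circ f_t\circ R^{-1}=-f_t^{-1}$, and $\Gamma=\{x'=\pm Rx\}$ is a two-valued time reversal. So (2.2) holds in every reversible environment.

There is no single-valued reversal. It would make the matrices $A$ and $A^{-1}$ similar, whereas their traces are $1$ and $-1$.

*The role of* (O). Take the product of (8.1) with a fixed hyperbolic automorphism of $\mathbb T^3$. The entropy production is unchanged, so (i)–(iii) hold. Theorem 2(c) does not use (O). By it, a finitely valued reversal would make a power of the unperturbed $5\times5$ matrix similar to its inverse. This is impossible, because the stable and unstable dimensions differ.

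The converse proved here uses the analyticity of the family, the conservation of volume at $t=0$, and the freedom to choose the finite alphabet. We do not know whether it holds for $C^\infty$ families, for a dissipative $f_0$, or for one fixed alphabet.

## References

[BGG] F. Bonetto, G. Gallavotti, G. Gentile, *A fluctuation theorem in a random environment*, arXiv:nlin/0605001.

[BK] G. N. Bochkov, Yu. E. Kuzovlev, *General theory of thermal fluctuations in nonlinear systems*, Sov. Phys. JETP **45** (1977).

[BR] R. Bowen, D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. **29** (1975).

[CJPS] N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan, *What is a Fluctuation Theorem?*, arXiv:2602.11768.

[CKDR] M. Colangeli, R. Klages, P. De Gregorio, L. Rondoni, *Steady state fluctuation relations and time reversibility for non-smooth chaotic maps*, J. Stat. Mech. (2011) P04021.

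[Cr] G. E. Crooks, *Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences*, Phys. Rev. E **60** (1999).

[DFGV] D. Dragičević, G. Froyland, C. González-Tokman, S. Vaienti, *A spectral approach for quenched limit theorems for random hyperbolic dynamical systems*, Trans. Amer. Math. Soc. **373** (2020).

[Fr] J. Frisch, *Points de platitude d'un morphisme d'espaces analytiques complexes*, Invent. Math. **4** (1967).

[Ga] G. Gallavotti, *Reversible Anosov diffeomorphisms and large deviations*, Math. Phys. Electron. J. **1** (1995).

[GC] G. Gallavotti, E. G. D. Cohen, *Dynamical ensembles in nonequilibrium statistical mechanics*, Phys. Rev. Lett. **74** (1995).

[GL] S. Gouëzel, C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems **26** (2006).

[GRH] A. Gogolev, F. Rodriguez Hertz, *Smooth rigidity for very non-algebraic expanding maps*, J. Eur. Math. Soc. **25** (2023).

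[Ho] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Ku] J. Kurchan, *Fluctuation theorem for stochastic dynamics*, J. Phys. A **31** (1998).

[Li] P.-D. Liu, *Random perturbations of Axiom A basic sets*, J. Stat. Phys. **90** (1998).

[LS] J. L. Lebowitz, H. Spohn, *A Gallavotti–Cohen-type symmetry in the large deviation functional for stochastic dynamics*, J. Stat. Phys. **95** (1999).

[Ma] C. Maes, *The fluctuation theorem as a Gibbs property*, J. Stat. Phys. **95** (1999).

[Po] M. Porta, *Fluctuation theorem, non linear response and the regularity of time reversal symmetry*, arXiv:0909.2932.

[PW] M. Pollicott, H. Weiss, *Free energy as a dynamical invariant (or can you hear the shape of a potential?)*, Comm. Math. Phys. **240** (2003).

[Su] H. J. Sussmann, *Existence and uniqueness of minimal realizations of nonlinear systems*, Math. Systems Theory **10** (1977).

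[Ta] F. Takens, *Detecting strange attractors in turbulence*, Lecture Notes in Math. **898**, Springer, 1981.
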